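\documentclass[reqno,11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,textwidth=16cm,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\ge 0}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Ehr}{Ehr}

\title{Hodge vectors of Cayley polytopes without Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hodge vector of a lattice polytope lists the coefficients of its local
$h^*$-polynomial from the first nonzero one to the last. Let $P\subset\R^d$ be a
full-dimensional lattice polytope, and let $P_1,\dots,P_k$ be lattice polytopes in a
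$k$-dimensional rational subspace $U$. Kurylenko and Nill proved that the Hodge vector of
$P_1*\cdots*P_k*P$ is obtained from that of the projection of $P$ along $U$ by multiplying
with the mixed volume of $P_1,\dots,P_k$. Their proof computes Hodge--Deligne polynomials of
generic complete intersections. We give a short elementary proof of this theorem and of its
bivariate refinement. It consists of a lattice point count, an application of the Euler
relation, and a comparison of degrees.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $P\subset\R^d$ be a lattice polytope. Its \emph{Ehrhart series} and its
\emph{$h^*$-polynomial} are given by
\[
\Ehr(P;t)=1+\sum_{m\ge1}|mP\cap\Z^d|\,t^m=\frac{h^*(P;t)}{(1-t)^{\dim P+1}}.
\]
Removing from $h^*(P;t)$ the contributions of the proper faces leaves Stanley's \emph{local
$h^*$-polynomial} $\ell^*(P;t)$ \cite{Sta92}, whose definition is recalled in
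Section~\ref{sec:ehrhart}. Its coefficients are Hodge numbers of a generic torus hypersurface
with Newton polytope $P$ \cite{DK87,BB96,BM03}, which explains its role in the theory of
hypergeometric motives \cite{RRV22}. A survey is given in \cite{BKN}.

\begin{dfn}
The polytope $P$ is \emph{thin} if $\ell^*(P;t)=0$. Its \emph{Hodge vector} is zero in this
case. Otherwise it is the list of coefficients of $\ell^*(P;t)$ from the first nonzero one to
the last.
\end{dfn}

Kurylenko and Nill \cite{KN26} found a flexible way of raising the dimension of a polytope
while controlling its Hodge vector. To state it, write
$P_1*\cdots*P_r=\conv(P_1\times\{e_1\},\dots,P_r\times\{e_r\})$ for the \emph{Cayley
polytope}. Let $U\subseteq\R^d$ be a rational subspace of dimension $k\ge1$, with volume
$\vol_U$ normalized so that $U\cap\Z^d$ has covolume one. Let $\pi\colon\R^d\to\R^d/U$ be the
projection, where the target carries the lattice $\pi\Z^d$. For lattice polytopes
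$P_1,\dots,P_k\subset U$ and $I\subseteq[k]$ put $P_I=\sum_{i\in I}P_i$, with
$P_\varnothing=\{0\}$. The \emph{mixed volume} is
\[
\MV(P_1,\dots,P_k)=\sum_{I\subseteq[k]}(-1)^{k-|I|}\vol_U(P_I).
\]

\begin{thm}[Kurylenko--Nill]\label{thm:main}
Let $P_1,\dots,P_k\subset U$ be lattice polytopes with mixed volume $V$, and let
$P\subset\R^d$ be a $d$-dimensional lattice polytope. Then
\[
\ell^*(P_1*\cdots*P_k*P;t)=V\,t^k\,\ell^*(\pi P;t).
\]
Hence the Hodge vector of $P_1*\cdots*P_k*P$ is $V$ times that of $\pi P$.
\end{thm}

In \cite{KN26} this is deduced from an identity between bivariate $h^*$-polynomials, which is
proved by algebraic geometry. One first expresses these polynomials through the mixed Hodge
structures of hypersurfaces. Following \cite{DK87,DHN}, one then derives a formula for the
Hodge--Deligne polynomial of a complete intersection. Finally one applies this formula twice,
together with the Bernstein--Khovanskii--Kushnirenko theorem and a genericity argument.

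We prove the same bivariate identity, Theorem~\ref{thm:bivariate}, directly from the
combinatorial definitions. Setting one variable equal to $1$ turns it into a lattice point
count. Both of its sides obey the same reciprocity law, so by induction over the faces their
difference is homogeneous. A homogeneous polynomial in two variables is determined by setting
one of them equal to $1$, and the identity follows. Beyond the definitions, the proof needs
only the palindromicity of $\ell^*$, the Euler relation, and the polynomiality of the number
of lattice points in Minkowski sums.

The principle that a specialization, a duality and a degree bound determine a polynomial
underlies the algorithm of Danilov and Khovanskii \cite{DK87}. Katz and Stapledon
\cite[Corollary~9.8]{KS16} used it to characterize the bivariate $h^*$-polynomial. Our lattice
point count is a variant of Bernstein's formula for the mixed volume \cite{Ber75}; see
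\cite{HJST,DHN} for related computations. What we add is that the principle applies directly
to the alternating sum of Kurylenko and Nill.

\medskip

Section~\ref{sec:ehrhart} collects the background, and Section~\ref{sec:proof} contains the
proof. In Section~\ref{sec:applications} we deduce a thinness criterion and compare our
statement with the one in \cite{KN26}.

\section{Bivariate Ehrhart theory}\label{sec:ehrhart}

We write $F\le P$ if $F$ is a face of $P$, allowing $F=\varnothing$ and $F=P$. We put
$n(P)=\dim P+1$, so that $n(\varnothing)=0$ and $h^*(\varnothing;t)=1$. Throughout, $q=uv$ and
$\overline{f}(u,v)=f(u^{-1},v^{-1})$, and degree means total degree in $u$ and $v$.

\subsection{The bivariate $h^*$-polynomial}

The toric $g$-polynomials are determined by $g([P,P];t)=1$, by the bound
$\deg_t g([F,P];t)<(n(P)-n(F))/2$ for $F<P$, and by
\begin{equation}\label{eq:g}
t^{n(P)-n(F)}g([F,P];t^{-1})=\sum_{F\le G\le P}g([F,G];t)\,(t-1)^{n(P)-n(G)}.
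\end{equation}
The local $h^*$-polynomials are determined by
$h^*(P;t)=\sum_{F\le P}\ell^*(F;t)\,g([F,P];t)$. They are palindromic, that is,
$t^{n(P)}\ell^*(P;t^{-1})=\ell^*(P;t)$; see \cite[Example~7.13]{Sta92},
\cite[Remark~5.4]{BM03} or \cite[Section~2]{BKN}. Thus
$\ell^*(P;u,v):=v^{n(P)}\ell^*(P;u/v)$ is a homogeneous polynomial of degree $n(P)$ with
$q^{n(P)}\,\overline{\ell^*(P;u,v)}=\ell^*(P;u,v)$.

The \emph{bivariate $h^*$-polynomial} used in \cite{KN26} is the mixed $h^*$-polynomial of
\cite[Definition~7.5]{KS16}. We work with it and with the associated series:
\[
h^*(P;u,v)=\sum_{F\le P}\ell^*(F;u,v)\,g([F,P];q),
\qquad
H(P)=\frac{h^*(P;u,v)}{(1-q)^{n(P)}}.
\]
The following properties are known \cite{KS16}, and they are all that we use about $H$.

\begin{lem}\label{lem:H}
Let $P$ be a lattice polytope, possibly empty.
\begin{enumerate}
\item At $(u,v)=(t,1)$, the function $H(P)$ becomes $\Ehr(P;t)$.
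\item The polynomial $h^*(P;u,v)$ has degree at most $n(P)$, and its part of degree $n(P)$ is
$\ell^*(P;u,v)$.
\item $\overline{H(P)}=\sum_{F\le P}(-1)^{n(F)}H(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are immediate from the definitions. Palindromicity and \eqref{eq:g} give
\[
q^{n(P)}\,\overline{h^*(P;u,v)}=\sum_{G\le P}h^*(G;u,v)\,(q-1)^{n(P)-n(G)}.
\]
Dividing by $(q-1)^{n(P)}$ yields (3).
\end{proof}

\subsection{Two classical facts}

The \emph{Bernstein--McMullen theorem} \cite[Theorem~19.4]{Gru07} says that for nonempty
lattice polytopes $Q_1,\dots,Q_r\subset\R^d$, the number $|(a_1Q_1+\dots+a_rQ_r)\cap\Z^d|$ is
a polynomial function of $a\in\N^r$.

The \emph{Euler relation} says that $\sum_{F\le G\le B}(-1)^{n(G)}=0$ for every proper face
$F$ of a polytope $B$. It implies the following case of Weisner's theorem
\cite[Corollary~3.9.3]{EC1}:
\begin{equation}\label{eq:weisner}
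\sum_{G\le B,\ G\cap A=F}(-1)^{n(G)}=0\qquad\text{whenever } F\le A<B.
\end{equation}
Indeed, adding these sums over all $F'$ with $F\le F'\le A$ gives the Euler relation for
$F<B$, so \eqref{eq:weisner} follows by downward induction on $F$.

\subsection{Cayley polytopes}

Let $P_1,\dots,P_k\subset U$ be nonempty lattice polytopes with mixed volume $V$. From now on,
$P\subset\R^d$ is an \emph{arbitrary} lattice polytope, which may be lower-dimensional or
empty. We realize $P_1*\cdots*P_k*P$ as
\[
C=\conv\bigl(P\times\{0\},\,P_1\times\{e_1\},\dots,P_k\times\{e_k\}\bigr)
\subset\R^d\times\R^k,
\]
with coordinates $(x,y)$. Lattice translations of the $P_i$ change $C$ only by a unimodular
shear.

For $F\le C$ and $I\subseteq[k]$, let $F_I$ be the face of $F$ on which $y_j=0$ for all
$j\notin I$. Thus $C_I$ is the Cayley polytope of $P$ and the $P_i$ with $i\in I$. We have
$n(C_I)=\dim(P+P_I)+|I|+1$ if $P\ne\varnothing$, and $n(C_I)=\dim P_I+|I|$ otherwise. In both
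cases
\begin{equation}\label{eq:c}
c_I:=n(C)-n(C_I)-(k-|I|)\qquad\text{satisfies}\qquad 0\le c_I\le\dim P_{[k]}-\dim P_I .
\end{equation}

The \emph{support} $s(F)$ of a face $F$ is the set of all $i$ for which $F$ meets
$P_i\times\{e_i\}$. So $F\le C_I$ if and only if $s(F)\subseteq I$. We call $F$ \emph{full} if
$s(F)=[k]$. A full face is again a polytope of the same kind as $C$, built from a face of $P$
and nonempty faces of the $P_i$.

Consider the face $Q=P_1*\cdots*P_k$ of $C$. If $n(Q)<2k$, then $\dim P_{[k]}<k$ and $V=0$.
Suppose that $n(Q)=2k$. The linear map $(x,y,z)\mapsto(\pi x,\,z-\sum_iy_i)$ sends the cone
over $C\times\{1\}$ onto the cone over $\pi P\times\{1\}$, and its kernel is the linear span
of $Q\times\{1\}$. Hence, in this case,
\begin{equation}\label{eq:quotient}
G\mapsto\pi G_\varnothing\ \text{ is a bijection }\ [Q,C]\to[\varnothing,\pi P],
\qquad n(G)=n(\pi G_\varnothing)+2k.
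\end{equation}

\section{Generalized Lawrence twists}\label{sec:proof}

We prove the identity behind the generalized Lawrence twists of \cite{KN26} in the following
form. Having no hypothesis on $P$ is what allows us to pass to faces.

\begin{thm}\label{thm:bivariate}
With the notation above,
\begin{equation}\label{eq:main}
\sum_{I\subseteq[k]}(-1)^{k-|I|}(1-q)^{c_I}\,h^*(C_I;u,v)=V\,q^k\,h^*(\pi P;u,v).
\end{equation}
In particular,
\begin{equation}\label{eq:local}
\ell^*(C;u,v)=V\,q^k\,\ell^*(\pi P;u,v),
\end{equation}
provided that for each $I\subsetneq[k]$ either $c_I<k-|I|$, or $c_I=k-|I|$ and $C_I$ is thin.
\end{thm}

If $\dim P=d$, then all $c_I$ vanish, so Theorem~\ref{thm:main} is a special case. For the
proof, put
\[
L(C)=\sum_{I\subseteq[k]}(q-1)^{|I|}H(C_I),
\qquad
R(C)=V\Bigl(\frac{q}{q-1}\Bigr)^{k}H(\pi P).
\]
By \eqref{eq:c} and \eqref{eq:quotient}, multiplication by $(-1)^k(1-q)^{n(C)-k}$ turns $L(C)$
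and $R(C)$ into the two sides of \eqref{eq:main}. So we have to show that $L(C)=R(C)$.

\begin{lem}\label{lem:count}
The functions $L(C)$ and $R(C)$ agree at $(u,v)=(t,1)$.
\end{lem}

\begin{proof}
For $m\in\N$ and $a\in\N^k$ put
\[
N_m(a)=\bigl|\bigl(mP+\textstyle\sum_i a_iP_i\bigr)\cap\Z^d\bigr|,
\qquad b_m=|m\,\pi P\cap\pi\Z^d|,
\]
where the $0$-th dilate of the empty polytope is also read as $\{0\}$. The set
$mP+\sum_ia_iP_i$ meets exactly $b_m$ lattice translates of $U$. It meets each of them in a
set $X+\sum_ia_iP_i$, where $X$ is a nonempty polytope independent of $a$. Therefore
\[
N_m(\lambda a)=b_m\vol_U\bigl(\textstyle\sum_i a_iP_i\bigr)\,\lambda^k+o(\lambda^k)
\qquad(\lambda\to\infty).
\]
As $N_m$ is a polynomial, it has degree at most $k$, and its part of degree $k$ is
$b_m\vol_U(\sum_ia_iP_i)$. Let $\Delta_i$ be the forward difference in $a_i$. It follows that
$\Delta_1\cdots\Delta_kN_m$ is the constant $b_mV$.

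Slicing the dilates of $C_I$ along $y=a$ gives
$\Ehr(C_I;t)=\sum_{m\ge0}\sum_{a\in\N^I}N_m(a)\,t^{m+|a|}$, where $|a|=\sum_ia_i$ and
$a_j=0$ for $j\notin I$. Every sequence $f$ satisfies
\[
f(0)+(t-1)\sum_{j\ge0}f(j)\,t^j=-t\sum_{j\ge0}\bigl(f(j+1)-f(j)\bigr)t^j .
\]
Applying this in each of the variables $a_1,\dots,a_k$, we obtain
\[
\sum_{I\subseteq[k]}(t-1)^{|I|}\Ehr(C_I;t)
=(-t)^k\sum_{m\ge0}\sum_{a\in\N^k}b_mV\,t^{m+|a|}
=V\Bigl(\frac{t}{t-1}\Bigr)^{k}\Ehr(\pi P;t).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:reciprocity}
Both $\Phi=L$ and $\Phi=R$ satisfy
\[
(-q)^k\,\overline{\Phi(C)}=\sum_{G\le C\text{ full}}(-1)^{n(G)}\,\Phi(G).
\]
\end{lem}

\begin{proof}
We start with $R$. By Lemma~\ref{lem:H}(3),
\[
(-q)^k\,\overline{R(C)}=V\Bigl(\frac q{q-1}\Bigr)^k\sum_{E\le\pi P}(-1)^{n(E)}H(E).
\]
A full face $G$ has $R(G)=0$ unless $n(G\cap Q)=2k$. So both sides of the claim vanish if
$n(Q)<2k$. If $n(Q)=2k$, only the faces $G\ge Q$ contribute, and \eqref{eq:quotient} matches
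the two sums term by term.

For $L$, Lemma~\ref{lem:H}(3) and the binomial theorem give
\begin{equation}\label{eq:Lbar}
q^k\,\overline{L(C)}
=\sum_{I\subseteq[k]}q^{k-|I|}(1-q)^{|I|}\sum_{F\le C_I}(-1)^{n(F)}H(F)
=\sum_{F\le C}(-1)^{n(F)}(1-q)^{|s(F)|}H(F).
\end{equation}
Let $F$ have support $I$, and let $j\notin I$. The faces $G\le C_{I\cup\{j\}}$ with $G_I=F$
are $F$ itself and faces with support $I\cup\{j\}$. By \eqref{eq:weisner}, the signs
$(-1)^{n(G)}$ of the latter add up to $-(-1)^{n(F)}$. Adjoining the indices outside $I$ one at
a time, we find
\[
\sum_{G\text{ full},\ G_I=F}(-1)^{n(G)}=(-1)^{n(F)+k-|I|}.
\]
Now expand $\sum_{G\text{ full}}(-1)^{n(G)}L(G)$ and collect the terms according to $F=G_I$,
noting that $s(G_I)=I$. The result is $(-1)^k$ times the right-hand side of \eqref{eq:Lbar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bivariate}]
We use induction on $k$ and, for fixed $k$, on $n=n(C)$. We may assume that every $P_i$
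contains the origin.

Suppose first that $\dim P_J<|J|$ for some $J\subsetneq[k]$. The polytopes $P_j$ with $j\in J$
then lie in a rational subspace of dimension $|J|$, where their mixed volume is zero. For
$K\subseteq[k]\setminus J$, the face $C_{K\cup J}$ is built from these polytopes with $C_K$ in
the role of $P$. Since $1\le|J|<k$, induction gives
$\sum_{I\subseteq J}(q-1)^{|I|}H(C_{K\cup I})=0$. Multiplying by $(q-1)^{|K|}$ and summing
over $K$ shows that $L(C)=0$. Lemma~\ref{lem:count} then forces $V=0$, so $R(C)=0$ as well.

Now suppose that $\dim P_I\ge|I|$ for all $I\subsetneq[k]$. Let
\[
\delta=(-1)^k(1-q)^{n-k}\bigl(L(C)-R(C)\bigr)\in\Z[u,v]
\]
be the difference of the two sides of \eqref{eq:main}. By Lemma~\ref{lem:H}(2), the summand of
\eqref{eq:main} indexed by $I$ has degree at most
\begin{equation}\label{eq:degree}
2c_I+n(C_I)=n+c_I-(k-|I|),
\end{equation}
and this is at most $n$ by \eqref{eq:c}. The right-hand side of \eqref{eq:main} has degree at
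most $n$ by \eqref{eq:quotient}. Hence $\deg\delta\le n$.

By induction, $L(G)=R(G)$ for all full faces $G\ne C$. So Lemma~\ref{lem:reciprocity} gives
\[
(-q)^k\bigl(\overline{L(C)}-\overline{R(C)}\bigr)=(-1)^n\bigl(L(C)-R(C)\bigr),
\qquad\text{that is,}\qquad q^n\,\overline{\delta}=\delta .
\]
If the monomial $u^iv^j$ occurs in $\delta$, then so does $u^{n-i}v^{n-j}$. Both have degree
at most $n$, so $i+j=n$. Thus $\delta$ is homogeneous. Since $\delta(t,1)=0$ by
Lemma~\ref{lem:count}, we conclude that $\delta=0$. This proves \eqref{eq:main}.

Finally, take the part of degree $n$ in \eqref{eq:main}. Under the stated condition,
\eqref{eq:degree} and Lemma~\ref{lem:H}(2) show that no summand with $I\ne[k]$ contributes.
What remains is \eqref{eq:local}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Thin Cayley polytopes}

\begin{cor}\label{cor:thin}
Let $Q_1,\dots,Q_r\subset\R^d$ be nonempty lattice polytopes. If
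$\dim\sum_{j\in J}Q_j<|J|$ for some $J\subseteq[r]$, then $Q_1*\cdots*Q_r$ is thin.
\end{cor}

\begin{proof}
Choose $J$ minimal, and relabel so that $J=[k]$. Take $P=Q_{k+1}*\cdots*Q_r$, which is empty
if $k=r$, and $P_i=Q_i\times\{0\}$ for $i\le k$. After translating the $P_i$ and enlarging the
ambient space if necessary, we are in the setting of Theorem~\ref{thm:bivariate} with $V=0$.
Minimality and \eqref{eq:c} give $c_I\le k-1-|I|$ for all $I\subsetneq[k]$, so
\eqref{eq:local} applies.
\end{proof}

This includes the thinness of $B_k$-polytopes, which is due to Selyanin \cite{Sel25} and was
reproved in \cite{KN26}.

\subsection{The formulation of Kurylenko and Nill}

Let us check that the general theorem of \cite[Section~3]{KN26} is covered in full. There
$P=P_{k+1}$ is nonempty and $\dim(P+P_{[k]})=d$, so that $c_I=d-\dim(P+P_I)$. Their index set
is our $I\cup\{k+1\}$. Solving \eqref{eq:main} for $h^*(C;u,v)$ gives their bivariate formula.
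They also allow $k>d$, with the convention $V=0$. This case is Theorem~\ref{thm:bivariate}
applied in $U=\R^k\supset\R^d$.

They state \eqref{eq:local} in two situations. The first is exactly the condition in
Theorem~\ref{thm:bivariate}. The second is $k\ge d$. Here $\pi P$ is a point, hence thin, and
$C$ is thin by Corollary~\ref{cor:thin}, so both sides of \eqref{eq:local} vanish. As they
observe, $C$ is then even \emph{trivially thin}, meaning that
$\dim C\ge2\deg_t h^*(C;t)$. Indeed, $mC$ has no interior lattice point for $m\le k$, so
Ehrhart reciprocity gives $\deg_t h^*(C;t)\le d$, while $\dim C=d+k\ge2d$.

\end{document}
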